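\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\jp}{\langle p\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The sharp modulus of continuity for uniqueness]{The sharp modulus of continuity for uniqueness in parabolic equations with nonconvex superlinear Hamiltonians}
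\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider degenerate viscous Hamilton--Jacobi equations whose Hamiltonian is uniformly superlinear, and not necessarily convex, in the gradient. We show that the Cauchy problem is well posed if the Hamiltonian is H\"older continuous in the space variable, with any exponent, and more generally if it has modulus of continuity $\exp(-c\sqrt{\log(1/r)})$ for every $c$. The condition is sharp: for each $c$ and each dimension $d\ge3$ there is a Hamiltonian with this modulus for which uniqueness fails. Existence holds for every modulus.
\end{abstract}
\maketitle

\section*{Introduction}
This paper deals with the Cauchy problem for the equation
\begin{equation}\label{eq}
\partial_tu-\tr(A(x)D_x^2u)+H(x,D_xu)=0\quad\hbox{in $(0,T)\times\R^d$,}
\end{equation}
with a bounded and uniformly continuous initial datum. The matrix $A$ has a bounded Lipschitz square root and may be degenerate. The Hamiltonian grows like $|p|^m$ for some $m>1$, uniformly in $x$, and its derivative in $p$ grows at most like $|p|^{m-1}$. No convexity is assumed. We ask for which moduli of continuity $\omega$ the condition
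\begin{equation}\label{intro modulus}
|H(x,p)-H(y,p)|\le\omega(|x-y|)\,(1+|p|^m)
\end{equation}
guarantees that there is exactly one viscosity solution.

The standard comparison theory \cite{users} does not cover \eqref{intro modulus}, but there are three familiar situations in which the choice of $\omega$ plays no role. The first is $A\equiv0$, where coercivity alone produces Lipschitz solutions, see \cite{barles_book}. The second is that of a convex $H$, studied in \cite{DL,KL,AT}: the proof of \cite[Theorem 2.3]{AT}, although written for a linear $\omega$, uses only that $\omega(r)\to0$ as $r\to0$. The third is that of a uniformly elliptic $A$, for which Ley and Nguyen \cite{LN17} obtained, in the periodic setting, Lipschitz bounds that allow for merely continuous coefficients.

For a degenerate $A$ and a general nonconvex $H$, the reference result is due to Davini \cite[Theorems 3.1 and 3.2]{Da}, who proved well--posedness when $\omega$ is linear. His method is to construct Lipschitz solutions and to compare arbitrary sub and supersolutions with them. The Lipschitz bound is the one of Armstrong and Tran \cite{AT}. It comes from the weak Bernstein method \cite{Ba91,CDLP}, which amounts to differentiating the equation in $x$. Related gradient bounds for degenerate equations are proved in \cite{LN16} under structure conditions of Bernstein type. The recent nonlocal results of \cite{DI} assume a linear $\omega$ together with a convexity--type inequality. We know of no earlier result that covers all H\"older moduli in the degenerate nonconvex case, nor of an example showing that some restriction on $\omega$ is needed.

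We prove that a restriction is needed, and we identify it. The threshold is given by the family
\[
\omega_c(r):=\exp\Big(-c\sqrt{\log(1/r)}\Big),\qquad c>0,
\]
whose members decay more slowly than any power of $r$. On the one hand, the comparison principle for semicontinuous sub and supersolutions holds as soon as $\omega=O(\omega_{c_*})$, where $c_*$ depends only on the dimension and on the growth constants of $H$, see Theorem \ref{teo comp}. In particular, Davini's theorem on well--posedness extends to Hamiltonians that are H\"older continuous in $x$ with any exponent. On the other hand, for every $c>0$, $m>1$ and $d\ge3$ there is a Hamiltonian with $\omega=O(\omega_c)$ for which uniqueness fails, see Theorem \ref{teo counter}. In this example $A$ is constant and of rank one, $H$ is locally Lipschitz, and every initial datum has more than one solution if $T$ is large enough. Existence needs no restriction: for every $\omega$ there are a maximal and a minimal solution, both uniformly continuous, see Theorem \ref{teo existence}.

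The positive results do not go through Lipschitz bounds. We show instead that solutions with smooth data have modulus of continuity $r\exp(c_0\sqrt{\log(1/r)})$ in $x$. To this end we measure the distance of a solution from the $L$--Lipschitz functions, and we prove that it drops by a small factor each time $L$ is multiplied by a fixed constant. This is done by a weak Bernstein argument in a thin ellipsoid adapted to $A$, after subtracting a Gaussian average of the solution. The device of giving slightly different weights to the two viscosity inequalities is taken from \cite{CDLP,AT}.

The counterexample exploits the fact that, for a nonconvex $H$, a viscous shock layer can be inserted in an approximate solution at the price of a very small error. Inside the layer the gradient is multiplied by a large factor, and the operation can be repeated. Adding correctors on infinitely many scales is an old idea, used by Nash \cite{Nash} and, in a uniqueness problem for linear elliptic equations, by Nadirashvili \cite{Na}.

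In dimension one uniqueness holds for every modulus, see Remark \ref{rem d=1}. In dimension two our positive results apply, but we do not know whether they are optimal. Hamiltonians that are not uniformly superlinear, which are also considered in \cite{Da}, are not treated here.

\subsection*{Plan of the paper.}
Section \ref{sez prelim} lists the assumptions and the known results that we use. Section \ref{sez existence} contains the a priori estimates and the existence theorem. The comparison principle is proved in Section \ref{sub comp}, and its sharpness in Section \ref{sub counter}. The corrector needed for the counterexample is constructed in the Appendix.

\numberwithin{equation}{section}
\section{Preliminaries}\label{sez prelim}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $\|\cdot\|$ for the operator norm, and $B_r$ for the open ball of radius $r$ centered at $0$. We set $\jp:=1+|p|$ and $\osc g:=\sup g-\inf g$. The spaces $\UC_b$ and $\mathrm C^2_b$ consist, respectively, of bounded uniformly continuous functions and of $\mathrm C^2$ functions that are bounded together with their first and second derivatives.

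A \emph{modulus} is a bounded nondecreasing function $\omega:[0,+\infty)\to[0,+\infty)$ with $\omega(r)\to0$ as $r\to0^+$. The functions $\omega_c$ of the Introduction are extended by $\omega_c(0):=0$ and $\omega_c(r):=1$ for $r\ge1$. Thus $\omega=O(\omega_c)$ as $r\to0^+$ if and only if $\omega\le M\omega_c$ for some $M$.

\subsection{Viscosity solution theory}
Throughout the paper $A=\sigma\sigma^T$, where $\sigma:\R^d\to\R^{d\times d'}$ satisfies, for some $\Lambda_A>0$ and all $x,y\in\R^d$,
\begin{itemize}
\item[(A1)] $|\sigma(x)|\le\Lambda_A$;
\item[(A2)] $|\sigma(x)-\sigma(y)|\le\Lambda_A|x-y|$.
\end{itemize}
Given $m>1$, $\Lambda\ge1$ and a modulus $\omega$, we denote by $\Ham(m,\Lambda,\omega)$ the class of functions $H:\R^d\times\R^d\to\R$ such that, for all $x,y,p,q\in\R^d$,
\begin{itemize}
\item[(H1)] $\Lambda^{-1}|p|^m-\Lambda\le H(x,p)\le\Lambda(1+|p|^m)$;
\item[(H2)] $|H(x,p)-H(x,q)|\le\Lambda(1+|p|+|q|)^{m-1}|p-q|$;
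\item[(H3)] $|H(x,p)-H(y,p)|\le\omega(|x-y|)(1+|p|^m)$.
\end{itemize}
By (H1), it is no restriction to take $\omega$ bounded. The uniformly superlinear Hamiltonians of \cite{Da} are those with $\omega(r)=O(r)$.

Differential inequalities are meant in the viscosity sense \cite{users}. An upper semicontinuous subsolution $v$ and a lower semicontinuous supersolution $w$ of \eqref{eq}, defined on $[0,T]\times\R^d$, will be called \emph{admissible} if, respectively,
\[
\limsup_{|x|\to+\infty}\,\sup_{t\in[0,T]}\frac{v(t,x)}{1+|x|}\le0,\qquad
\liminf_{|x|\to+\infty}\,\inf_{t\in[0,T]}\frac{w(t,x)}{1+|x|}\ge0.
\]
We will use two results from \cite{Da}, namely Proposition 1.4 and Theorem 3.2 there.

\begin{prop}\label{prop Lip comp}
Let $H$ be uniformly continuous on $\R^d\times B_r$ for every $r>0$, and let $v$ and $w$ be an admissible sub and supersolution of \eqref{eq}. If one of them is Lipschitz in $x$, uniformly in $t$, then $v-w\le\sup_{\R^d}(v-w)(0,\cdot)$ in $[0,T)\times\R^d$.
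\end{prop}

\begin{prop}\label{prop Lip exist}
Let $H\in\Ham(m,\Lambda,\omega)$ with $\omega(r)=O(r)$, and let $g\in\mathrm C^2_b(\R^d)$. Then \eqref{eq} has a bounded Lipschitz solution $u$ on $[0,T]\times\R^d$ with $u(0,\cdot)=g$.
\end{prop}

The next standard observation reduces our estimates to a stationary problem.

\begin{lemma}\label{lemma slices}
In Proposition \ref{prop Lip exist} there is $\kappa$, depending only on $g,\Lambda_A,\Lambda,m$, such that $|\partial_tu|\le\kappa$ and, for each $t\in(0,T)$, the function $u(t,\cdot)$ satisfies
\begin{equation}\label{stationary}
-\kappa\le-\tr(A(x)D^2u)+H(x,Du)\le\kappa\quad\hbox{in $\R^d$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa$ bound $|\tr(AD^2g)|+\Lambda(1+|Dg|^m)$. Comparison with $g\pm\kappa t$ gives $|u(s,\cdot)-g|\le\kappa s$, and comparison of $u$ with $u(\cdot+s,\cdot)$ then gives $|\partial_tu|\le\kappa$. Suppose that $u(t_0,\cdot)-\varphi$ has a strict local maximum at $x_0$. Then $u(t,x)-\varphi(x)-j(t-t_0)^2$ has local maxima at points $(t_j,x_j)\to(t_0,x_0)$, and $|2j(t_j-t_0)|\le\kappa$. Letting $j\to+\infty$ in the subsolution test we get the second inequality in \eqref{stationary}. The first one is symmetric.
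\end{proof}

\section{Existence of solutions}\label{sez existence}

We first estimate the Lipschitz solutions of \eqref{stationary} independently of their Lipschitz constant, and then we pass to the limit in a family of regularized problems.

\subsection{A priori estimates}
In this subsection $H\in\Ham(m,\Lambda,\omega)$, and $u:\R^d\to\R$ is a Lipschitz function that satisfies \eqref{stationary} and $\osc u\le\kappa$. A constant is called \emph{universal} if it depends only on $d,m,\Lambda$. By \emph{the data} we mean $d,m,\Lambda,\Lambda_A,\kappa,\omega$. For $L>0$ we set
\begin{gather*}
E(L):=\sup_{x,y\in\R^d}\big\{u(x)-u(y)-L|x-y|\big\},\\
\eta(L):=\omega\big(L^{-1/4}\sqrt{E(L)}\big)+L^{-\beta},\qquad\hbox{where }\beta:=\tfrac12\min\{m-1,1\}.
\end{gather*}
Both functions are nonincreasing. Since $0\le E\le\kappa$, we have $\eta(L)\to0$ as $L\to+\infty$, at a rate that depends only on the data.

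We start by comparing $u$ with its Gaussian averages. Let $W$ be a standard Brownian motion in $\R^{d'}$.

\begin{lemma}\label{lemma averages}
For all $\ell>0$, $0\le s\le\Lambda_A^{-2}$ and $x,x_0\in\R^d$,
\begin{multline*}
\big|\E\,u\big(x+\sqrt2\sigma(x_0)W_s\big)-u(x)\big|\\
\le2E(\ell)+s\big(\kappa+\Lambda+\Lambda(3\ell)^m\big)+2\ell\Lambda_A\sqrt s\,\big(|x-x_0|+\Lambda_A\sqrt s\big).
\end{multline*}
\end{lemma}

\begin{proof}
The function $\hat u(x):=\inf_y\{u(y)+\ell|x-y|\}$ is $\ell$--Lipschitz, and $0\le u-\hat u\le E(\ell)$. Let $X^x$ solve $dX_s=\sqrt2\sigma(X_s)\,dW_s$, $X_0=x$. Then $V(s,x):=\E\,\hat u(X^x_s)$ is a bounded continuous viscosity solution of $\partial_sV=\tr(AD^2V)$, see \cite{FS}. Gronwall's lemma gives $\E|X^x_s-X^y_s|^2\le e^{2\Lambda_A^2s}|x-y|^2$, so $V(s,\cdot)$ is $3\ell$--Lipschitz for $s\le\Lambda_A^{-2}$.

Set $M:=\kappa+\Lambda+\Lambda(3\ell)^m$. Then $V-Ms$ is a subsolution of \eqref{eq} with Hamiltonian $H+\kappa$, of which $u$ is a supersolution. Likewise, $V+Ms$ is a supersolution for $H-\kappa$, of which $u$ is a subsolution. By Proposition \ref{prop Lip comp}, $|V(s,\cdot)-u|\le E(\ell)+Ms$. Finally, by It\^o's isometry,
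\[
\E\big|X^x_s-x-\sqrt2\sigma(x_0)W_s\big|^2\le2\Lambda_A^2\int_0^s\E|X^x_r-x_0|^2dr\le2\Lambda_A^2s\big(|x-x_0|^2+\Lambda_A^2s\big).
\]
The assertion follows from the two properties of $\hat u$.
\end{proof}

The following inequality is the main step.

\begin{prop}\label{prop three}
There are universal constants $J\in\N$ and $C_0\ge1$, and a constant $L_0$ depending only on the data, such that, with $\eps:=2^{-J}$,
\[
E(L)\le C_0\big(E(2L)+\eta(\eps L)E(\eps L)\big)\qquad\hbox{for every $L\ge L_0$.}
\]
\end{prop}

\begin{proof}
We will fix a large universal $R\ge1$ and a small universal $\eps=2^{-J}$ at the end. The letter $C$ denotes universal constants that do not depend on $R$ and $\eps$. We may assume $E(L)>0$. Set
\[
\delta:=E(\eps L)/\eps,\qquad h:=\delta/L,\qquad\tau:=\delta/L^m,\qquad\eta:=\eta(\eps L),\qquad\mu:=\frac{E(L)}{2\delta},
\]
and pick $x_0,x_1\in\R^d$ with
\begin{equation}\label{x0x1}
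u(x_1)-u(x_0)\ge L|x_1-x_0|+\mu\delta.
\end{equation}
Let $Q:=(\tau A(x_0)+h^2I)^{1/2}$ and $S:=hQ^{-1}$, so that $\|Q\|\le\Lambda_A\sqrt\tau+h$ and $\|S\|\le1$. Since $\delta\le\kappa/\eps$, we can take $L_0\ge1$, depending only on the data and on $R,\eps$, so large that $2\tau\le\Lambda_A^{-2}$ and
\begin{equation}\label{smallness}
\max\big\{\Lambda_A^2L^{1-m}+\Lambda_A\sqrt\tau,\ (\kappa+\Lambda)L^{-m},\ \omega\big((R+1)\|Q\|\big)\big\}\le\eta\le\frac\eps{R+1}.
\end{equation}

\noindent{\em Step 1: rescaling.} Define
\begin{gather*}
w(x):=\delta^{-1}u(x_0+Qx),\qquad G(p):=L^{-m}H(x_0,Lp),\\
\varsigma(x):=\sqrt\tau\,Q^{-1}\sigma(x_0+Qx),\qquad a:=\varsigma\varsigma^T,\qquad\varsigma_0:=\varsigma(0),\qquad a_0:=a(0).
\end{gather*}
Then $a_0+S^2=I$, and in particular $|\varsigma_0|\le\sqrt d$. Moreover $\varsigma=\varsigma_0+S\varrho$, where $\varrho(x):=\sqrt\tau h^{-1}(\sigma(x_0+Qx)-\sigma(x_0))$. The Lipschitz constant of $\varrho$ is at most
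\begin{equation}\label{rho}
\Lambda_A\sqrt\tau\,h^{-1}(\Lambda_A\sqrt\tau+h)=\Lambda_A^2L^{1-m}+\Lambda_A\sqrt\tau\le\eta.
\end{equation}
The function $G$ satisfies (H2) and $G(p)\ge\Lambda^{-1}|p|^m-\eta$. Dividing \eqref{stationary} by $L^m$ and using (H3) and \eqref{smallness}, we get, in the viscosity sense,
\begin{equation}\label{eq w}
\big|-\tr(a(x)D^2w)+G(SDw)\big|\le2\eta\,(1+|SDw|^m)\quad\hbox{in $B_{R+1}$.}
\end{equation}
For $\lambda\in\{\eps,2\}$ set $\nu_\lambda:=E(\lambda L)/\delta$, so that $\nu_\eps=\eps$. By the definition of $E$,
\begin{equation}\label{w Lip}
|w(x)-w(y)|\le\lambda|S^{-1}(x-y)|+\nu_\lambda\qquad\hbox{for all $x,y\in\R^d$.}
\end{equation}
Let $\PP_s\varphi(x):=\E\,\varphi(x+\sqrt2\varsigma_0W_s)$, and define $\PP'_s$ in the same way, with $S$ in place of $\varsigma_0$ and a Brownian motion in $\R^d$. These semigroups commute, and $\PP_s\PP'_s=e^{s\Delta}$ is the heat semigroup. Lemma \ref{lemma averages}, applied with $\ell=\lambda L$ at time $s\tau$, gives together with \eqref{smallness} and \eqref{rho}
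\begin{equation}\label{Pw}
|\PP_sw(x)-w(x)|\le C\big(\nu_\lambda+\lambda s+\eta(1+|x|)\big)\qquad\hbox{for $x\in\R^d$, $0\le s\le2$.}
\end{equation}
By \eqref{w Lip} we also have $|\PP'_sw-w|\le C\eps$ for $s\le2$. Hence
\begin{equation}\label{PPw}
|\PP_{s'}\PP'_sw(x)-w(x)|\le C(\eps+\eta|x|)\qquad\hbox{for $x\in\R^d$, $0\le s,s'\le2$.}
\end{equation}

\noindent{\em Step 2: subtraction of an average.} Set
\[
f:=\int_1^2e^{s\Delta}w\,ds,\qquad z:=w-f,\qquad k:=\tr(aD^2f).
\]
We claim that, on $\overline B_{R+1}$,
\begin{equation}\label{f bounds}
|z|+|SDf|+|k|\le C\eps,\qquad\hbox{and $SDf$, $k$ are $C\eps$--Lipschitz.}
\end{equation}
The bound on $z$ follows from \eqref{PPw} and \eqref{smallness}. By \eqref{w Lip}, the function $\hat w(x):=\inf_y\{w(y)+\eps|S^{-1}(x-y)|\}$ satisfies $|w-\hat w|\le\eps$ and $|SD\hat w|\le\eps$ almost everywhere. Writing $w=\hat w+(w-\hat w)$ and differentiating the heat kernel, we see that $SDf$ and its first and second derivatives are bounded by $C\eps$. Next, $\Delta f=e^\Delta(e^\Delta w-w)$, so \eqref{PPw} gives $|\Delta f|+|D\Delta f|\le C\eps$ on $\overline B_{R+1}$. Finally,
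\[
k=\Delta f+\tr\big((-S^2+S\varrho\,\varsigma^T+\varsigma_0\varrho^TS)D^2f\big).
\]
In the last trace $D^2f$ occurs only through $SD^2f$ and its transpose, while $\varrho$ and $\varsigma$ are bounded by $C$ and $1$--Lipschitz on $\overline B_{R+1}$. This proves \eqref{f bounds}.\smallskip

\noindent{\em Step 3: $z$ is almost constant in the directions of diffusion.} Set $\nu:=\nu_2+(R+1)\eta$. We claim that, for a constant $C_1$ of the same kind as $C$,
\begin{equation}\label{z Lip}
z(y+\xi)-z(y)\le2|S\xi|+C_1\sqrt\eps\,|\xi|+C_1\nu\qquad\hbox{for $|y|\le R$, $|\xi|\le1$.}
\end{equation}
Write $\xi=a_0\xi+S^2\xi$. By \eqref{w Lip} with $\lambda=2$ and by \eqref{f bounds},
\[
z(y+\xi)-z(y+a_0\xi)\le2|S\xi|+\nu_2+C\eps|\xi|.
\]
It remains to estimate $z(y+a_0\xi)-z(y)$. For a bounded continuous $\varphi$, Gaussian integration by parts shows that the derivative of $\PP_s\varphi$ at $x$ in the direction $a_0\xi=\varsigma_0\varsigma_0^T\xi$ is
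\[
(\sqrt2\,s)^{-1}\,\E\big[\varphi(x+\sqrt2\varsigma_0W_s)\,\varsigma_0^T\xi\cdot W_s\big].
\]
Therefore, if $0<s\le1$, $s\ge(R+1)\eta$ and $|\varphi(x)|\le C(s+\eta|x|)$ on $\R^d$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{smoothing}
|\PP_s\varphi(y+a_0\xi)-\PP_s\varphi(y)|\le C\sqrt s\,|\xi|.
\end{equation}
Let $s_j:=2^{-j}\eps$, and let $N\ge0$ be the first index with $s_N\le2\nu$. With $\hat f:=\int_1^2\PP_{s-\eps}\PP'_sw\,ds$ we have the telescopic identity
\[
z=(w-\PP_{s_N}w)+\sum_{j=1}^N\PP_{s_j}(w-\PP_{s_j}w)+\PP_\eps(w-\hat f).
\]
By \eqref{Pw} with $\lambda=2$, the first term is bounded by $C\nu$ on $\overline B_{R+1}$. By the same estimate, \eqref{smoothing} applies to each term of the sum, because $s_j>\nu$ for $1\le j\le N$. It applies to the last term as well, by \eqref{PPw}. Since $\sum_{j\ge0}\sqrt{s_j}\le C\sqrt\eps$, we obtain \eqref{z Lip}.\smallskip

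\noindent{\em Step 4: doubling of variables.} If $\mu\le2C_1\nu$, the assertion follows upon multiplying by $\delta$. We thus assume $\mu>2C_1\nu$.

Let $\bar x:=Q^{-1}(x_1-x_0)$. Inequality \eqref{x0x1} reads $w(\bar x)-w(0)\ge|S^{-1}\bar x|+\mu$. Together with \eqref{w Lip} for $\lambda=\eps$, this gives $|\bar x|\le|S^{-1}\bar x|\le1$. As $|f(\bar x)-f(0)|\le C\eps|S^{-1}\bar x|$, for small $\eps$ we get $z(\bar x)-z(0)\ge|\bar x|/2+\mu$. Set
\[
\zeta(y):=\frac12+\frac{2|y|^2}{R^2},\qquad\Phi(x,y):=\zeta(y)|x-y|.
\]
Let $(x,y)$ maximize $z(x)-z(y)-\Phi(x,y)$ on $\{|y|\le R,\ |x-y|\le1\}$, and put $r:=|x-y|$. The maximum is at least $\mu$. If $C_1\sqrt\eps\le1/4$, then \eqref{z Lip} implies
\[
\big(\zeta(y)-\tfrac14\big)r+\tfrac12\mu\le2|S(x-y)|\le2r.
\]
Hence $r>0$ and, with $e:=(x-y)/r$,
\begin{equation}\label{max point}
\mu\le4r,\qquad\zeta(y)\le9/4,\qquad|Se|\ge1/8.
\end{equation}
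In particular $|y|<R$. Also $r\le2(z(x)-z(y))\le C\eps<1$. So the maximum is interior, and $\Phi$ is smooth near it.

By the theorem on sums \cite[Theorem 3.2]{users}, for each $\iota>0$ there are symmetric matrices $X,Y$ with $(D_x\Phi,X)\in\overline J^{2,+}z(x)$, $(-D_y\Phi,Y)\in\overline J^{2,-}z(y)$ and
\begin{equation}\label{sums}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Phi+\iota\,(D^2\Phi)^2.
\end{equation}
Put
\[
p:=S\big(\zeta(y)e+Df(x)\big),\qquad q:=S\big(\zeta(y)e-rD\zeta(y)+Df(y)\big).
\]
By \eqref{f bounds} and \eqref{max point}, for small $\eps$ we have $|p|\ge1/20$, $|p|+|q|\le C$ and $|p-q|\le Cr(R^{-1}+\eps)$. From \eqref{eq w} we get
\begin{align*}
\tr(a(x)X)&\ge g_1:=G(p)-k(x)-C\eta,\\
\tr(a(y)Y)&\le g_2:=G(q)-k(y)+C\eta.
\end{align*}
For small $\eps$, the properties of $G$ and \eqref{f bounds} give
\begin{equation}\label{g1g2}
g_1\ge c_1:=(2\Lambda\,20^m)^{-1},\qquad g_2-g_1\le Cr(R^{-1}+\eps)+C\eta.
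\end{equation}
The quadratic form $D^2\Phi$, evaluated at $(\xi_1,\xi_2)\in\R^d\times\R^d$, is at most
\[
C\big(r^{-1}|\xi_1-\xi_2|^2+R^{-1}|\xi_1-\xi_2||\xi_2|+rR^{-2}|\xi_2|^2\big).
\]
Let $t\in(0,1]$. We evaluate \eqref{sums} at the pairs formed by corresponding columns of $(1+tr)\varsigma(x)$ and $\varsigma(y)$, we sum, and we let $\iota\to0$. Since $|(1+tr)\varsigma(x)-\varsigma(y)|\le Cr(t+\eps)$, the outcome is
\[
(1+tr)^2g_1-g_2\le Cr(t^2+R^{-1}+\eps).
\]
By \eqref{g1g2}, there is a universal $C_2\ge1$, independent of $R,\eps,t$, such that
\[
2c_1tr\le C_2\,r\,(t^2+R^{-1}+\eps)+C_2\eta.
\]
We take $t:=c_1/C_2$. Then we fix $R$ and $\eps$ so that $C_2(R^{-1}+\eps)\le c_1t/2$ and all the previous smallness requirements hold. We get $r\le C\eta$, hence $\mu\le C\eta$ by \eqref{max point}. This means that $E(L)\le C\eps^{-1}\eta(\eps L)E(\eps L)$.
\end{proof}

\begin{theorem}\label{teo regularity}
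Let $u$ be as above.
\begin{itemize}
\item[(i)] For every $\alpha\in(0,1)$ there is $C$, depending only on $\alpha$ and on the data, such that $|u(x)-u(y)|\le C|x-y|^\alpha$ for all $x,y\in\R^d$.
\item[(ii)] There is a universal $c_0>0$ such that, if $\omega=O(\omega_1)$, then
\begin{equation}\label{almost Lip}
|u(x)-u(y)|\le C\,\frac{|x-y|}{\omega_{c_0}(|x-y|)}\qquad\hbox{for all $x\ne y$,}
\end{equation}
with $C$ depending only on the data.
\end{itemize}
\end{theorem}

\begin{proof}
Let $K:=4^J$. We first show that
\begin{equation}\label{decay}
E(KL)\le4C_0\,\eta(L)E(L)
\end{equation}
for all $L$ above a threshold depending only on the data. Take $L\ge L_0$ so large that $\theta:=(4C_0\eta(L))^{1/J}\le1/(4C_0)$. Since $u$ is Lipschitz, $E$ vanishes eventually, so the maximum $N:=\max_{j\ge0}\theta^{-j}E(2^jL)$ exists. For $j\ge J$, Proposition \ref{prop three} gives
\[
\theta^{-j}E(2^jL)\le C_0\big(\theta+\eta(L)\theta^{-J}\big)N\le N/2.
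\]
Hence the maximum is attained at some $j<J$, and $N\le\theta^{-J}E(L)$. Therefore $E(KL)\le\theta^{2J}N\le\theta^JE(L)$, which is \eqref{decay}.

Set $e_k:=E(K^k)$. For all $k$ and all $x,y$ at distance $r$,
\begin{equation}\label{interp}
|u(x)-u(y)|\le K^kr+e_k.
\end{equation}
As $\osc u\le\kappa$, it suffices to consider $0<r<1$. Since $\eta(L)\to0$, \eqref{decay} shows that $e_k\le C_\gamma K^{-\gamma k}$ for each $\gamma>0$, with $C_\gamma$ depending only on $\gamma$ and on the data. Choosing $K^k$ comparable to $r^{-1/(1+\gamma)}$ in \eqref{interp} proves (i).

Now let $\omega\le M\omega_1$. Fix a universal $b>0$ with $2b<\min\{\sqrt{b/2},\,\beta\log K\}$, and then $j_0\in\N$ such that
\[
4C_0\big(Me^{-j\sqrt{b/2}}+K^{-\beta j}\big)\le e^{-b(2j+1)}\qquad\hbox{for all $j\ge j_0$.}
\]
Choose $k_0\in\N$, depending only on the data, such that \eqref{decay} holds for $L\ge K^{k_0}$ and $e_{k_0+j_0}\le e^{-bj_0^2}$. If $j\ge j_0$ and $e_{k_0+j}\le e^{-bj^2}$, then $\eta(K^{k_0+j})\le Me^{-j\sqrt{b/2}}+K^{-\beta j}$, and so $e_{k_0+j+1}\le e^{-b(j+1)^2}$. By induction, $e_{k_0+j}\le e^{-bj^2}$ for all $j\ge j_0$. Taking
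\[
k:=k_0+j_0+\big\lceil\sqrt{b^{-1}\log(1/r)}\,\big\rceil
\]
we have $e_k\le r$, and \eqref{interp} gives \eqref{almost Lip} with $c_0:=b^{-1/2}\log K$.
\end{proof}

\subsection{Maximal and minimal solutions}
We can now solve the Cauchy problem for an arbitrary modulus.

\begin{theorem}\label{teo existence}
Let $A$ satisfy (A1)--(A2), let $H\in\Ham(m,\Lambda,\omega)$ and let $g\in\UC_b(\R^d)$. Then \eqref{eq} has solutions $u^-,u^+\in\UC_b([0,T]\times\R^d)$ with initial datum $g$ such that
\[
v\le u^+\quad\hbox{and}\quad u^-\le w\qquad\hbox{in $[0,T)\times\R^d$}
\]
for every admissible subsolution $v$ with $v(0,\cdot)\le g$ and every admissible supersolution $w$ with $w(0,\cdot)\ge g$.

If $g\in\mathrm C^2_b(\R^d)$, then $u^\pm$ are Lipschitz in $t$ and $\alpha$--H\"older in $x$ for every $\alpha<1$. If in addition $\omega=O(\omega_1)$, then $u^\pm(t,\cdot)$ satisfy \eqref{almost Lip}, uniformly in $t$, with $c_0=c_0(d,m,2\Lambda)$.
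\end{theorem}

\begin{proof}
Assume first that $g\in\mathrm C^2_b(\R^d)$. Let $\rho_n$ be a standard mollifier supported in $B_{1/n}$, and set
\[
H_n^\pm(x,p):=\big(\rho_n*H(\cdot,p)\big)(x)\mp\omega(1/n)(1+|p|^m).
\]
Then $H_n^+\le H\le H_n^-$, and $H_n^\pm\to H$ locally uniformly. For large $n$ these Hamiltonians belong to $\Ham(m,2\Lambda,\omega)$. They also satisfy (H3) with a modulus that is $O(r)$ and depends on $n$. Let $u_n^\pm$ be the corresponding solutions given by Proposition \ref{prop Lip exist}.

By Lemma \ref{lemma slices} and Theorem \ref{teo regularity}, the functions $u_n^\pm$ are bounded and satisfy the stated continuity estimates uniformly in $n$. Along a subsequence they converge locally uniformly to solutions $u^\pm$ of \eqref{eq}. If $v$ and $w$ are as in the statement, then $v$ is a subsolution for $H_n^+$ and $w$ is a supersolution for $H_n^-$. Proposition \ref{prop Lip comp} gives $v\le u_n^+$ and $u_n^-\le w$, and we pass to the limit.

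This extremality, and the invariance of \eqref{eq} under the addition of constants, imply that the maps $g\mapsto u^\pm$ are $1$--Lipschitz for the uniform norm. They extend by density to $\UC_b(\R^d)$, and the assertions of the first paragraph are preserved.
\end{proof}

\section{Comparison principles}\label{sez comparison}

By Theorem \ref{teo existence}, comparison and uniqueness both reduce to the identity $u^+=u^-$. We now determine when it holds.

\subsection{Moduli that ensure uniqueness}\label{sub comp}

\begin{theorem}\label{teo comp}
For all $d\ge1$, $m>1$ and $\Lambda\ge1$ there is $c_*=c_*(d,m,\Lambda)$ with the following property. Let $A$ satisfy (A1)--(A2) and let $H\in\Ham(m,\Lambda,\omega)$, where
\[
\omega(r)=O\Big(\exp\big(-c_*\sqrt{\log(1/r)}\big)\Big)\qquad\hbox{as $r\to0^+$.}
\]
If $v$ and $w$ are an admissible sub and supersolution of \eqref{eq} and $v(0,\cdot)\le g\le w(0,\cdot)$ for some $g\in\UC_b(\R^d)$, then $v\le w$ in $[0,T)\times\R^d$.

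In particular, for each $g\in\UC_b(\R^d)$ there is exactly one bounded continuous solution with initial datum $g$, and it is uniformly continuous.
\end{theorem}

\begin{proof}
Let $c_*:=mc_0+1$, with $c_0$ as in Theorem \ref{teo existence}. We have to show that $u^+\le u^-$, and by density we may take $g\in\mathrm C^2_b(\R^d)$. Suppose that the inequality fails. Let $\phi(x):=\sqrt{1+|x|^2}$. Then there are $b,\theta>0$ such that, for all small $\alpha,\eps>0$, the function
\[
u^+(t,x)-u^-(t,y)-\frac{|x-y|^2}{2\eps}-\alpha\phi(x)-\frac b{T-t}
\]
attains a maximum larger than $\theta$ at some point $(t,x,y)$ with $t<T$. Put $r:=|x-y|$ and $p:=(x-y)/\eps$. Comparing with the point $(t,x,x)$, we find
\begin{equation}\label{penalty}
\frac{r^2}{2\eps}\le u^-(t,x)-u^-(t,y).
\end{equation}
Hence $r\le C\sqrt\eps$ and $r^2/\eps\to0$ as $\eps\to0$, uniformly in $\alpha$. Since $g$ is uniformly continuous, $t>0$ for small $\eps$. If $r>0$, then \eqref{penalty} and \eqref{almost Lip} give $|p|\le C/\omega_{c_0}(r)$, whence
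\[
|H(y,p)-H(x,p)|\le C\,\omega_{c_*}(r)\,\omega_{c_0}(r)^{-m}=C\omega_1(r).
\]
The resulting bound is trivial if $r=0$. The parabolic theorem on sums \cite[Theorem 8.3]{users} and (A1)--(A2) yield, in the usual way,
\begin{align*}
\frac b{T^2}&\le3\Lambda_A^2\frac{r^2}\eps+C\alpha+H(y,p)-H(x,p+\alpha D\phi(x))\\
&\le3\Lambda_A^2\frac{r^2}\eps+C\omega_1(C\sqrt\eps)+C\alpha\big(1+\eps^{-1/2}\big)^{m-1}.
\end{align*}
Sending first $\alpha\to0$ and then $\eps\to0$, we reach a contradiction.
\end{proof}

\begin{example}
For every $\gamma>0$ and $c>0$ we have $r^\gamma=O(\omega_c(r))$. Thus Theorem \ref{teo comp} applies to $H(x,p)=b(x)F(p)+V(x)$ whenever $F$ satisfies (H1)--(H2), $b$ and $V$ are bounded and H\"older continuous, and $\inf b>0$. One can take $F(p)=|p|^m\big(2+\sin(\lambda\log\jp)\big)$, which for large $\lambda$ is not even eventually monotone along rays.
\end{example}

\begin{remark}\label{rem d=1}
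If $d=1$, the conclusion of Theorem \ref{teo comp} holds for every modulus. Indeed, let $u$ be a bounded continuous solution of \eqref{stationary} and let $\Lambda^{-1}L^m>\Lambda+\kappa$. Then the functions $u(x)\pm Lx$ have no local maxima. As $u$ is bounded, they are monotone, and so $u$ is $L$--Lipschitz. Consequently $u^\pm$ are Lipschitz for $g\in\mathrm C^2_b(\R)$, and they coincide by Proposition \ref{prop Lip comp}.
\end{remark}

\subsection{Sharpness}\label{sub counter}
The constant $c_*$ in Theorem \ref{teo comp} cannot be chosen independently of $\Lambda$. We denote by $e_1,\dots,e_d$ the canonical basis of $\R^d$, and we write $\partial_i$ for $\partial_{x_i}$.

\begin{theorem}\label{teo counter}
Let $d\ge3$, $m>1$, $c>0$ and $A:=e_3\otimes e_3$. There exist $\Lambda\ge1$, a Hamiltonian $H\in\Ham(m,\Lambda,\Lambda\omega_c)$ that is Lipschitz on $\R^d\times B_r$ for each $r>0$, and functions $v,w\in\UC_b(\R^d)$ with $|v|,|w|\le1/4$, such that
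\begin{equation}\label{gap}
-\partial_3^2v+H(x,Dv)\le-1,\qquad-\partial_3^2w+H(x,Dw)\ge1\qquad\hbox{in $\R^d$.}
\end{equation}
For every $g\in\UC_b(\R^d)$, the solutions of Theorem \ref{teo existence} satisfy
\[
u^+(t,x)-u^-(t,x)\ge2t-\osc g-1.
\]
For $g=v$ they satisfy $\sup_x\,(u^+-u^-)(t,x)\ge2t$ for all $t\in[0,T]$.
\end{theorem}

Theorems \ref{teo comp} and \ref{teo counter} give at once the following criterion.

\begin{cor}
Let $d\ge3$, $m>1$, and let $\omega$ be a modulus, positive on $(0,+\infty)$, for which the limit
\[
\lim_{r\to0^+}\frac{\log(1/\omega(r))}{\sqrt{\log(1/r)}}\in[0,+\infty]
\]
exists. Then the limit is $+\infty$ if and only if \eqref{eq} has a unique bounded continuous solution for all $A$ satisfying (A1)--(A2), all $H\in\bigcup_{\Lambda\ge1}\Ham(m,\Lambda,\Lambda\omega)$ and all initial data in $\UC_b(\R^d)$.
\end{cor}

The Hamiltonian of Theorem \ref{teo counter} will be a lower order perturbation of one that does not depend on $x$, which we describe first. We identify $\R^2$ with the span of $e_1,e_2$. Fix $K\ge100$ and a nondecreasing $\Theta\in\mathrm C^\infty((0,+\infty))$ such that $\Theta=1$ on $[1/2,2]$ and $\Theta(Ks)=K^m\Theta(s)$ for all $s$. With $\Theta(0):=0$, define for $p\in\R^d$
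\[
H_0(p):=\Theta\Big(\max\Big\{\gamma(p),\frac{|p|}{10K}\Big\}\Big),\qquad
\gamma(p):=p_1-\sqrt{p_2^2+\Big(\frac{p_1}{100K}\Big)^2}.
\]
Then $H_0(Kp)=K^mH_0(p)$, and $H_0$ satisfies (H1)--(H2) for some $\Lambda$. On the planar set
\[
U:=\{q\in\R^2\,:\,|q|<2K,\ q_1-|q_2|>3/5\}
\]
we have $q_1-|q_2|-1/50\le\gamma(q)\le q_1-|q_2|$, so that $H_0=\Theta\circ\gamma$ there. Hence
\begin{equation}\label{plateau}
\hbox{on $U$, $H_0$ is smooth, $H_0\ge1$, and $H_0(q)=1$ if $q_1-|q_2|\le2$.}
\end{equation}
Thus $H_0$ equals $1$ on a V--shaped region with vertex near $e_1$, while it equals $K^m$ at the point $Ke_1$, which lies between the two arms. The next lemma provides a corrector whose gradient crosses from one arm to the other through a thin viscous layer. For $j=1,2,3$, let $\DD_j\subset\R^2$ be the open disc of center $e_1$ and radius $j/100$.

\begin{lemma}\label{lemma cell}
There are $\ell,C_1\ge1$, depending only on $K$ and $\Theta$, with the following property. For every sufficiently small $\eta>0$ there is a smooth function $\phi(p,y)$ on $\R^2\times\R^2$, which is $\ell\Z^2$--periodic in $y$ and vanishes for $p\notin\DD_3$, such that, with $\nu:=\eta^4$ and $q:=p+D_y\phi(p,y)$:
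\begin{itemize}
\item[(a)] if $p\in\DD_3$, then $q\in U$ and $\big|1+\nu\,\partial^2_{y_2}\phi(p,y)-H_0(q)\big|\le C_1\eta$;
\item[(b)] if $p\in\DD_2$ and $|y|\le\nu/C_1$, then $q\in K\DD_1$;
\item[(c)] $\phi$ and its derivatives up to the third order are bounded by $C_1\eta^{-21}$.
\end{itemize}
\end{lemma}

The proof is in the Appendix.

\begin{proof}[Proof of Theorem \ref{teo counter}]
Set $J:=m+50$ and choose $K\ge100$ with $\log K\ge8Jc^2$. The construction starts at an index $n_0$, to be taken large. In Steps 1--3, the constants $C$ and those implicit in $O(\cdot)$ may depend on $d,m,K$ and on fixed cut--off functions, but not on $n_0,n,N,x$.\smallskip

\noindent{\em Step 1: approximate solutions.} For $n\ge n_0$ set
\begin{gather*}
L_n:=K^n,\qquad\nu_n:=L_n^{-4},\qquad h_n:=K^{-Jn^2},\qquad s_n:=(\nu_nh_nL_n^{m-1})^{1/2},\\
Y_n(x):=h_n^{-1}(x_1,\,x_2+s_nx_3)\in\R^2.
\end{gather*}
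Let $\phi_n$ be given by Lemma \ref{lemma cell} with $\eta=1/L_n$. We define smooth maps $P_n:\R^d\to\R^2$ and $v_n:\R^d\to\R$ by $P_{n_0}:=L_{n_0}e_1$, $v_{n_0}(x):=L_{n_0}x_1$ and
\[
P_{n+1}:=P_n+L_n(D_y\phi_n)(P_n/L_n,Y_n),\qquad
v_{n+1}:=v_n+L_nh_n\,\phi_n(P_n/L_n,Y_n).
\]
For a smooth map $f$ put
\[
[f]:=\sup_{\R^d}\big(|\partial_1f|+|\partial_2f|+|\partial_3f|^2+|\partial_3^2f|\big).
\]
We claim that
\begin{equation}\label{Pn}
[Y_n]\le3L_n^m/h_n,\qquad[P_n]\le L_n^{-J}/h_n.
\end{equation}
The first bound is immediate, and the second holds for $n=n_0$. If it holds for $n$, then the chain rule, (c) and the identity $h_{n+1}=h_nL_n^{-J}L_{n+1}^{-J}$ give
\[
[P_{n+1}]\le CL_n^{44}\big([P_n]+[Y_n]\big)\le CL_n^{44+m}/h_n=CL_n^{-6}\,L_{n+1}^{-J}/h_{n+1}.
\]
So \eqref{Pn} holds for all $n$ if $n_0$ is large.

Let us differentiate $v_{n+1}-v_n$. In the derivatives $\partial_1$, $\partial_2$ and $\partial_3^2$, the terms containing a derivative of $P_n$ are bounded by
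\[
CL_n^{22}h_n\big([P_n]+[P_n]^{1/2}[Y_n]^{1/2}\big)\le CL_n^{22+(m-J)/2}=CL_n^{-3}.
\]
The whole derivative $\partial_3$ is bounded by $CL_n^{22+m/2}h_n^{1/2}\le CL_n^{-3}$, because $h_n\le L_n^{-J}$. Therefore
\begin{equation}\label{increments}
\begin{aligned}
D(v_{n+1}-v_n)&=P_{n+1}-P_n+O(L_n^{-3}),\\
\partial_3^2(v_{n+1}-v_n)&=L_n^m\nu_n(\partial^2_{y_2}\phi_n)(P_n/L_n,Y_n)+O(L_n^{-3}).
\end{aligned}
\end{equation}

We say that $n$ is \emph{active} at $x$ if $P_n(x)\in L_n\DD_3$. The index $n_0$ is active everywhere. If $n$ is not active at $x$, then $P_{n+1}(x)=P_n(x)$ and the main terms in \eqref{increments} vanish at $x$. If $n$ is active at $x$, then $H_0(P_n)=L_n^m$ by \eqref{plateau}, and (a) gives
\[
P_{n+1}\in L_nU,\qquad\partial_3^2(v_{n+1}-v_n)=H_0(P_{n+1})-H_0(P_n)+O(L_n^{m-1})\qquad\hbox{at $x$.}
\]
For $N>n_0$, let $k$ be the last index smaller than $N$ that is active at $x$. Then $P_N(x)=P_{k+1}(x)\in L_kU$. It follows that
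\begin{equation}\label{active}
|P_N(x)|\ge\tfrac35L_n\qquad\hbox{whenever $n\le N$ is active at $x$.}
\end{equation}
Set $\lambda_0:=L_{n_0}^m$. Summing over $n$ and using \eqref{active}, we obtain for large $n_0$
\begin{equation}\label{approx}
|Dv_N-P_N|\le1,\qquad\big|-\partial_3^2v_N+H_0(P_N)-\lambda_0\big|\le C|P_N|^{m-1}.
\end{equation}

\noindent{\em Step 2: the Hamiltonians and the subsolutions.} For a large constant $M$, set
\[
H_N(x,p):=H_0(p)+M\jp^{m-1}\Big(\min\big\{|p-P_N(x)|,\ \jp^{1/2}\big\}-2\Big).
\]
The added term is $O(M\jp^{m-1/2})$, and its gradient in $p$ is $O(M\jp^{m-1})$. Thus $H_N$ satisfies (H1)--(H2) with a constant independent of $N$. By \eqref{approx} and (H2) for $H_0$, at $p=Dv_N(x)$ we have
\begin{equation}\label{vN}
-\partial_3^2v_N+H_N(x,p)\le\lambda_0+(C-M)\jp^{m-1}\le\lambda_0-1,
\end{equation}
provided $M\ge C+1$.\smallskip

\noindent{\em Step 3: the supersolutions.} We modify $v_N$ so as to push its gradient away from $P_N$. Fix $\zeta\in\mathrm C_c^\infty(\DD_2)$ with $0\le\zeta\le2\ell$ and $\zeta=2\ell$ on $\DD_1$. With $\rho_n:=\nu_n/C_1$, define for $j\in\Z^2$
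\[
\psi_{n,j}:=\sqrt{L_n}\,h_n\Big(\sqrt{|Y_n-\ell j|^2+\rho_n^2}-\zeta(P_n/L_n)\Big),
\]
and then
\[
\psi_n:=\min\Big\{0,\ \min_{j\in\Z^2}\psi_{n,j}\Big\},\qquad w_N:=v_N+\sum_{n=n_0}^{N-1}\psi_n.
\]
By the choice of $\zeta$,
\begin{equation}\label{implications}
P_n(x)\in L_n\DD_1\quad\Longrightarrow\quad\psi_n(x)<0\quad\Longrightarrow\quad P_n(x)\in L_n\DD_2.
\end{equation}
Let $\xi_{n,j}:=(Y_n-\ell j)/\sqrt{|Y_n-\ell j|^2+\rho_n^2}$. Using \eqref{Pn} as in Step 1, we find
\begin{equation}\label{psi}
\begin{aligned}
D\psi_{n,j}&=\sqrt{L_n}\,\xi_{n,j}+O(L_n^{-3}),\\
\partial_3^2\psi_{n,j}&\le\frac{\sqrt{L_n}\,s_n^2}{h_n\rho_n}+O(L_n^{-3})\le CL_n^{m-1/2}.
\end{aligned}
\end{equation}

We claim the following, for $M$ large and $N>n_0$. If $\varphi$ is smooth, $w_N-\varphi$ has a local minimum at $x$, and $p:=D\varphi(x)$ satisfies $|p|<L_{N-1}/2$, then
\begin{equation}\label{wN}
-\partial_3^2\varphi(x)+H_N(x,p)\ge\lambda_0+1.
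\end{equation}
Let $I$ be the set of indices $n<N$ with $\psi_n(x)<0$. It contains $n_0$, and we put $i:=\max I$. For $n\in I$ choose $j_n$ with $\psi_n(x)=\psi_{n,j_n}(x)$. The smooth function $\hat w:=v_N+\sum_{n\in I}\psi_{n,j_n}$ touches $w_N$ from above at $x$. Hence
\[
p=D\hat w(x),\qquad\partial_3^2\varphi(x)\le\partial_3^2\hat w(x).
\]
From now on all functions are evaluated at $x$. Since $\sum_{n<i}\sqrt{L_n}\le\sqrt{L_i}/9$, we infer from \eqref{approx} and \eqref{psi} that, for large $n_0$,
\begin{equation}\label{p-P}
\big|p-P_N-\sqrt{L_i}\,\xi_{i,j_i}\big|\le\tfrac19\sqrt{L_i}+2\le\tfrac15\sqrt{L_i}.
\end{equation}
In particular $|p-P_N|\le2\sqrt{L_i}$. The index $i$ is active by \eqref{implications}, so \eqref{active} gives
\[
|p|\ge\tfrac56|P_N|\ge L_i/2.
\]
Our assumption on $p$ now forces $i+1<N$. By the maximality of $i$ we have $\psi_{i+1}=0$. Thus, by \eqref{implications}, $P_{i+1}\notin L_{i+1}\DD_1$ while $P_i\in L_i\DD_2$. Property (b) and periodicity then imply $|Y_i-\ell j_i|>\rho_i$, that is, $|\xi_{i,j_i}|>1/\sqrt2$. By \eqref{p-P}, $|p-P_N|\ge\sqrt{L_i}/2$. Since also $\jp^{1/2}\ge\sqrt{L_i}/2$, we get
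\[
H_N(x,p)\ge H_0(p)+\tfrac14M\jp^{m-1}\sqrt{L_i}.
\]
On the other hand, by \eqref{approx}, \eqref{psi} and (H2) for $H_0$,
\begin{align*}
-\partial_3^2\varphi+H_0(p)&\ge\lambda_0-C|P_N|^{m-1}-CL_i^{m-1/2}-C\jp^{m-1}|p-P_N|\\
&\ge\lambda_0-C\jp^{m-1}\sqrt{L_i}.
\end{align*}
This proves \eqref{wN} if $M\ge4(C+1)$. We now fix $M$, and we fix $n_0$ so large that, besides the previous requirements, $\sum_{n\ge n_0}\big(\sup|v_{n+1}-v_n|+\sup|\psi_n|\big)\le1/4$.\smallskip

\noindent{\em Step 4: the limit and its modulus.} We have $H_{N+1}(x,p)=H_N(x,p)$ whenever $|p|\le L_N/4$. This is clear if $N$ is not active at $x$. If it is active, then by \eqref{active} both minima in the definition equal $\jp^{1/2}$. Hence $H_\infty:=\lim_NH_N$ exists, satisfies (H1)--(H2), and coincides with $H_N$ for $|p|\le L_N/4$. By \eqref{Pn}, $P_N$ is Lipschitz with constant $2/h_N$, so $H_\infty$ is Lipschitz on each $\R^d\times B_r$.

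Given $p$, let $N\ge n_0$ be the least index with $|p|\le L_N/4$. If $N=n_0$, then $H_\infty(\cdot,p)$ is constant. Otherwise $|p|>L_{N-1}/4$ and, for $|x-x'|=r$,
\begin{align*}
|H_\infty(x,p)-H_\infty(x',p)|&\le M\jp^{m-1}\min\big\{\jp^{1/2},\,2r/h_N\big\}\\
&\le C\jp^m\min\big\{K^{-N/2},\,K^{JN^2}r\big\}.
\end{align*}
We check that the last minimum is at most $C\omega_c(r)$. We may assume $0<r<1$. If $K^{JN^2}\le r^{-1/2}$, it is at most $\sqrt r\le C\omega_c(r)$. Otherwise $N^2>\log(1/r)/(2J\log K)$, and by the choice of $K$
\[
K^{-N/2}\le\exp\Big(-\sqrt{\tfrac{\log K}{8J}\,\log(1/r)}\Big)\le\omega_c(r).
\]

Finally, set
\begin{gather*}
H(x,p):=H_\infty(x,p+L_{n_0}e_1)-\lambda_0,\\
v:=\lim_N\,(v_N-v_{n_0}),\qquad w:=\lim_N\,(w_N-v_{n_0}).
\end{gather*}
Then $H\in\Ham(m,\Lambda,\Lambda\omega_c)$ for some $\Lambda$. The functions $v,w$ are uniform limits of Lipschitz functions bounded by $1/4$. Inequalities \eqref{gap} follow from \eqref{vN} and \eqref{wN} by the usual stability argument. The restriction $|p|<L_{N-1}/2$ is harmless here, since the gradient of a fixed test function is locally bounded.

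By \eqref{gap}, $v+t$ is a subsolution and $w-t$ is a supersolution of \eqref{eq}. Theorem \ref{teo existence} thus gives
\[
u^+\ge v+t+\inf(g-v),\qquad u^-\le w-t+\sup(g-w),
\]
and the last two assertions follow by subtraction.
\end{proof}

\appendix
\section{}

We construct here the corrector used in Section \ref{sub counter}.

\begin{proof}[Proof of Lemma \ref{lemma cell}]
All constants depend only on $K$ and $\Theta$.\smallskip

\noindent{\em Step 1: the profile of the layer.} For $p\in\DD_3$, $b\in[0,K]$ and $\theta\in[-1,1]$, the point $p+b(1,\theta)$ stays in a compact subset of $U$. By \eqref{plateau}, $H_0$ equals $1$ at this point whenever $b(1-|\theta|)\le1/2$. We can therefore write
\begin{equation}\label{def V}
H_0\big(p+b(1,\theta)\big)=1+b\,(1-\theta^2)\,V(p,b,\theta),
\end{equation}
where $V\ge0$ is smooth, has bounded derivatives, and vanishes if $b\le1/2$ or $|\theta|\ge1-1/(2K)$. Let $\theta(p,b,s)$ and $\Gamma(p,b,s)$, for $s\in\R$, be defined by
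\[
\partial_s\theta=(1-\theta^2)\big(V(p,b,\theta)+\eta\big),\qquad\partial_s\Gamma=\theta,\qquad\theta=\Gamma=0\ \hbox{ at $s=0$.}
\]
Then
\begin{equation}\label{theta}
\tanh(\eta|s|)\le|\theta|<1,\qquad|\theta|\le C|s|,\qquad|\Gamma|\le|s|,\qquad\int_\R(1-\theta^2)\,ds\le2/\eta.
\end{equation}
Let $\lambda$ be one of the parameters $p_1,p_2,b$. Differentiating the identity
\[
s=\int_0^\theta\frac{d\xi}{(1-\xi^2)(V(p,b,\xi)+\eta)},
\]
we get $\partial_\lambda\theta=(1-\theta^2)Z_\lambda(p,b,\theta)$, where
\[
Z_\lambda(p,b,\theta):=\big(V(p,b,\theta)+\eta\big)\int_0^\theta\frac{\partial_\lambda V(p,b,\xi)\,d\xi}{(1-\xi^2)(V(p,b,\xi)+\eta)^2}.
\]
Since $\partial_\lambda V$ vanishes near $\xi=\pm1$, the derivatives of $Z_\lambda$ of order $j\ge0$ are $O(\eta^{-2-j})$. The same is true of $V+\eta$. By the chain rule, the derivatives of $\theta$ in $(p,b,s)$ of order $j=1,2,3$ are bounded by $C(1-\theta^2)\eta^{1-3j}$. In view of \eqref{theta},
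\begin{equation}\label{Gamma}
\hbox{the derivatives of $\Gamma$ of order $j=1,2,3$ are $O(\eta^{-3j})$.}
\end{equation}

\noindent{\em Step 2: the corrector.} We fix three smooth functions:
\begin{itemize}
\item $F:\R\to[0,2K]$ with $0\le F'\le K-1$, $F'=K-1$ on $[-1/2,1/2]$ and $F'=0$ outside $[-1,1]$;
\item $\alpha\in\mathrm C_c^\infty(\DD_3)$ with $0\le\alpha\le1$ and $\alpha=1$ on $\DD_2$;
\item $\chi\in\mathrm C_c^\infty((-\ell/2,\ell/2)^2)$ with $0\le\chi\le1$, $\chi=1$ on $[-2,2]^2$ and $|D\chi|\le1/(200K)$, which is possible if $\ell$ is large.
\end{itemize}
For $p\in\DD_3$ and $y\in[-\ell/2,\ell/2]^2$ we set
\[
b:=\alpha(p)F'(y_1),\qquad t:=y_1+\nu\,\Gamma(p,b,y_2/\nu),\qquad\phi(p,y):=\alpha(p)\chi(y)F(t).
\]
We extend $\phi$ by zero in $p$ and periodically in $y$. As $\nu=\eta^4$, \eqref{Gamma} shows that the derivatives of $t$ in $(p,y)$ of order $j=1,2,3$ are $O(\eta^{-7j})$. This gives (c).

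From now on $\theta$ stands for $\theta(p,b,y_2/\nu)$ and $V$ for $V(p,b,\theta)$. We have $|t-y_1|\le|y_2|$ and
\[
\partial_{y_1}t=1+O(\eta),\qquad\partial_{y_2}t=\theta,\qquad\nu\,\partial^2_{y_2}t=(1-\theta^2)V+O(\eta).
\]
Therefore, with $\tilde b:=\alpha(p)\chi(y)F'(t)\in[0,K-1]$,
\begin{equation}\label{q}
q=p+\tilde b\,(1,\theta)+\alpha F(t)D\chi+O(\eta),\qquad\nu\,\partial^2_{y_2}\phi=\tilde b\,(1-\theta^2)V+O(\eta).
\end{equation}
For small $\eta$ it follows that
\begin{equation}\label{q2}
|q-e_1-\tilde b\,(1,\theta)|\le\tfrac1{20},\qquad\big|q_1-|q_2|-1-\tilde b\,(1-|\theta|)\big|\le\tfrac1{10}.
\end{equation}
In particular $q\in U$. To prove the estimate in (a), we distinguish three cases.

If $|y_2|\ge\eta^2$, then $|\theta|\ge\tanh(1/\eta)\ge1-1/(2K)$. So $V=0$, and $H_0(q)=1$ by \eqref{q2} and \eqref{plateau}.

If $|y_2|<\eta^2$ and $|y_1|\ge2$, then $|t|>1$. So $\tilde b=0$, and again $H_0(q)=1$.

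If $|y_2|<\eta^2$ and $|y_1|<2$, then $\chi=1$ near $y$ and $\tilde b=b+O(\eta^2)$. So $q=p+b(1,\theta)+O(\eta)$, and \eqref{def V} gives $H_0(q)=1+\tilde b\,(1-\theta^2)V+O(\eta)$.

In each case (a) follows from the second formula in \eqref{q}.

Finally, let $p\in\DD_2$ and $|y|\le\nu/C_1$. Then $\tilde b=K-1$, and by \eqref{theta} we have $|\theta|\le C/C_1\le1/200$ if $C_1$ is large. By \eqref{q2}, $|q-Ke_1|\le1/20+K/200<K/100$, which is (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} {\sc S.~N. Armstrong and H.~V. Tran}, {\em Viscosity solutions of general viscous Hamilton--Jacobi equations}, Math. Ann., 361 (2015), pp.~647--687.

\bibitem{Ba91} {\sc G.~Barles}, {\em A weak Bernstein method for fully nonlinear elliptic equations}, Differential Integral Equations, 4 (1991), pp.~241--262.

\bibitem{barles_book} {\sc G.~Barles}, {\em Solutions de viscosit\'e des \'equations de Hamilton--Jacobi}, Springer, Paris, 1994.

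\bibitem{CDLP} {\sc I.~Capuzzo Dolcetta, F.~Leoni, and A.~Porretta}, {\em H\"older estimates for degenerate elliptic equations with coercive Hamiltonians}, Trans. Amer. Math. Soc., 362 (2010), pp.~4511--4536.

\bibitem{users} {\sc M.~G. Crandall, H.~Ishii, and P.-L. Lions}, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc., 27 (1992), pp.~1--67.

\bibitem{DL} {\sc F.~Da Lio and O.~Ley}, {\em Convex Hamilton--Jacobi equations under superlinear growth conditions on data}, Appl. Math. Optim., 63 (2011), pp.~309--339.

\bibitem{Da} {\sc A.~Davini}, {\em Existence and uniqueness of solutions to parabolic equations with superlinear Hamiltonians}, Commun. Contemp. Math., 21 (2019), 1750098. Statements are numbered as in arXiv:1608.04043.

\bibitem{DI} {\sc A.~Davini and H.~Ishii}, {\em Nonlocal viscous Hamilton--Jacobi equations with state-dependent measures on abstract spaces: Lipschitz regularity and comparison principles}, arXiv:2612.30110 (2026).

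\bibitem{FS} {\sc W.~H. Fleming and H.~M. Soner}, {\em Controlled Markov processes and viscosity solutions}, 2nd ed., Springer, New York, 2006.

\bibitem{KL} {\sc S.~Koike and O.~Ley}, {\em Comparison principle for unbounded viscosity solutions of degenerate elliptic PDEs with gradient superlinear terms}, J. Math. Anal. Appl., 381 (2011), pp.~110--120.

\bibitem{LN16} {\sc O.~Ley and V.~D. Nguyen}, {\em Gradient bounds for nonlinear degenerate parabolic equations and application to large time behavior of systems}, Nonlinear Anal., 130 (2016), pp.~76--101.

\bibitem{LN17} {\sc O.~Ley and V.~D. Nguyen}, {\em Lipschitz regularity results for nonlinear strictly elliptic equations and applications}, J. Differential Equations, 263 (2017), pp.~4324--4354.

\bibitem{Na} {\sc N.~Nadirashvili}, {\em Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 24 (1997), pp.~537--549.

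\bibitem{Nash} {\sc J.~Nash}, {\em $C^1$ isometric imbeddings}, Ann. of Math. (2), 60 (1954), pp.~383--396.

\end{thebibliography}

\end{document}
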